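\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\dbb}{\bar{\partial}_b}
\newcommand{\I}{\sqrt{-1}}
\allowdisplaybreaks

\begin{document}
\title[The CR Siu formula via Stokes' theorem]{The CR Siu formula via Stokes' theorem and rigidity of pseudo-Hermitian harmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the integral formulas of Li and Son for maps from a closed strictly pseudoconvex pseudo-Hermitian manifold into a K\"ahler manifold. The proof applies Stokes' theorem to a $1$-form and to a $3$-form. It needs neither third-order commutation relations nor the curvature of the Tanaka--Webster connection. We also show that, in the resulting rigidity theorem, it is enough for the map to have rank at least $3$ at one point.
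\end{abstract}

\maketitle

\section{Introduction}

A map $f$ between Riemannian manifolds is harmonic when the trace of $\nabla df$ vanishes. Holomorphic maps between K\"ahler manifolds have this property, and Siu \cite{Siu} found a converse.

\begin{theorem}[Siu]
A harmonic map from a closed connected K\"ahler manifold to a K\"ahler manifold of strongly negative curvature is holomorphic or antiholomorphic, provided that its real rank is at least $4$ somewhere.
\end{theorem}

Versions of this theorem for Sasakian sources were obtained by Petit \cite{Pet} and by Chong, Dong, Ren and Yang \cite{CDRY}. Li and Son \cite{LS} treated the notion of harmonicity attached to the Kohn Laplacian. Their main theorem is a CR counterpart of the $\partial\bar\partial$-formula behind Siu's result, and our purpose is to simplify its proof.

Throughout, $(M^{2m+1},\theta)$ is a strictly pseudoconvex pseudo-Hermitian manifold with Levi form $h_{i\bar j}$, Reeb field $T$ and Webster torsion $A_{ij}$. Functions are integrated against $\Omega=\theta\wedge(d\theta)^m$. The target $(N^n,g)$ is K\"ahler, with holomorphic coordinates $z^\alpha$, Christoffel symbols $\Gamma^\alpha_{\beta\gamma}=g^{\alpha\bar\delta}\partial_\beta g_{\gamma\bar\delta}$, and curvature
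\begin{equation}\label{e:R}
R_{\alpha\bar\beta\gamma\bar\delta}
=\partial_\alpha\partial_{\bar\beta}g_{\gamma\bar\delta}
-g^{\mu\bar\nu}\,\partial_\alpha g_{\gamma\bar\nu}\,\partial_{\bar\beta}g_{\mu\bar\delta}
=g_{\mu\bar\delta}\,\partial_{\bar\beta}\Gamma^\mu_{\alpha\gamma}.
\end{equation}
For a smooth map $f\colon M\to N$, an index after a vertical bar denotes a covariant derivative formed with the Tanaka--Webster connection of $M$ and the Levi-Civita connection of $N$. For instance, $f^\alpha_{i|\bar j}=f^\alpha_{i\bar j}+\Gamma^\alpha_{\beta\gamma}f^\beta_if^\gamma_{\bar j}$. The mixed Hessian has two traces,
\[
\tau^\alpha=h^{i\bar j}f^\alpha_{\bar j|i},\qquad
\sigma^\alpha=h^{i\bar j}f^\alpha_{i|\bar j},
\]
which are written $\tau[f]$ and $\bar\tau[f]$ in \cite{LS}. The operators of Graham and Lee \cite{GL} extend to maps as
\[
B_{i\bar j}f^\alpha=f^\alpha_{i|\bar j}-\frac1m\sigma^\alpha h_{i\bar j},\qquad
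P_if^\alpha=f^\alpha_{\bar j|l|i}h^{l\bar j}+m\I\,A_i{}^{\bar j}f^\alpha_{\bar j}.
\]
The map is called \emph{pseudo-Hermitian harmonic} if $\tau=0$, and \emph{CR-pluriharmonic} if $B_{i\bar j}f^\alpha=0$. Put
\begin{align*}
\langle Pf,\dbb\bar f\rangle&=g_{\alpha\bar\beta}(P_if^\alpha)f^{\bar\beta}_{\bar j}h^{i\bar j},\\
Q&=R_{\rho\bar\delta\gamma\bar\beta}\,f^{\bar\beta}_{\bar l}f^\rho_{\bar j}
\bigl(f^\gamma_if^{\bar\delta}_k-f^\gamma_kf^{\bar\delta}_i\bigr)h^{i\bar l}h^{k\bar j}.
\end{align*}
The result to be proved is \cite[Theorem 1.2]{LS}.

\begin{theorem}[Li--Son]\label{thm:main}
If $M$ is closed, then every smooth map $f\colon M\to N$ satisfies
\begin{equation}\label{e:first}
-\frac{m-1}{m}\int_M\langle Pf,\dbb\bar f\rangle=\int_M|B_{i\bar j}f^\alpha|^2+\int_MQ
\end{equation}
and
\begin{equation}\label{e:second}
-\int_M\langle Pf,\dbb\bar f\rangle
=\int_Mg_{\alpha\bar\beta}\,\tau^\alpha\overline{\sigma^\beta}
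-m\I\int_Mg_{\alpha\bar\beta}A^{\bar i\bar j}f^\alpha_{\bar i}f^{\bar\beta}_{\bar j}.
\end{equation}
\end{theorem}

In Siu's terminology, the curvature of $N$ is \emph{strongly seminegative} if
$R_{\alpha\bar\beta\gamma\bar\delta}\,\xi^{\alpha\bar\beta}\overline{\xi^{\delta\bar\gamma}}\ge0$
for every complex matrix $\xi$ of rank at most $2$. It is \emph{strongly negative} if, in addition, equality forces $\xi=0$.

\begin{corollary}\label{cor:rigidity}
Let $M$ be closed and connected, with $m\ge2$, and let $f\colon M\to N$ be smooth.
\begin{enumerate}[(a)]
\item If the curvature of $N$ is strongly seminegative, then $\int_M\langle Pf,\dbb\bar f\rangle\le0$. Equality holds exactly when $f$ is CR-pluriharmonic and $Q=0$.
\item Suppose that $A_{ij}=0$ and that the curvature of $N$ is strongly negative. If $f$ is pseudo-Hermitian harmonic and $df$ has real rank at least $3$ at some point, then either $f$ is CR, or $f$ is anti-CR and $df(T)=0$.
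\end{enumerate}
\end{corollary}

Part (b) is proved in \cite[Corollary 1.3]{LS} for maps of rank at least $4$ on a dense set. The one-point condition is known for harmonic and pseudoharmonic maps \cite{CDRY}, and for the critical maps of an energy containing a Reeb term \cite{DLZ}; see \cite{HL} for noncompact sources. In those theorems one always has $df(T)=0$, which fails here already for a small sphere in the ball. The condition $Q=0$ in part (a) is absent from the statement in \cite{LS}, but Example~\ref{ex} shows that it is needed.

Li and Son prove \eqref{e:first} by computing the divergence of $B_{i\bar j}f^\alpha$, as Graham and Lee did for functions. This requires commutation relations for the third derivatives of $f$. Those are derived from Lee's relations for functions \cite{Lee}, which in turn come from the curvature forms of the Tanaka--Webster connection. The study of $P$ for Riemannian targets in \cite{CDRY} also starts from third-order relations.

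The proof below does without this chain of computations. We first remove $P$ by the integration by parts that gives \eqref{e:second}, as in \cite{LS}. What remains is an identity in the first and second derivatives of $f$. It is Stokes' theorem for the $3$-form
\[
g_{\alpha\bar\beta}\,D\dbb f^\alpha\wedge\dbb f^{\bar\beta}
\]
multiplied by $\theta\wedge(d\theta)^{m-2}$. The idea of integrating an exact $4$-form of this kind against a power of the K\"ahler form is Siu's \cite{Siu}. Our observation is that it works on $M$ with arbitrary torsion: the one extra term, which arises because $\theta$ is not closed, is the torsion integral in \eqref{e:second}. Differential forms have been used for related purposes through the Rumin complex; see \cite{Case,Tak} for functions and \cite{Pet2} for maps.

\section{Structure equations}

We work in a local unitary frame $Z_i$ of $T^{1,0}M$, with admissible coframe $\theta^i$, and sum over repeated Latin indices whether barred or not. The Tanaka--Webster connection preserves the Levi form, and its defining equations \cite{We} are
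\begin{equation}\label{e:str}
d\theta=\I\,\theta^i\wedge\theta^{\bar i},\qquad
d\theta^j=\theta^k\wedge\omega_k{}^j+A_{\bar j\bar k}\,\theta\wedge\theta^{\bar k},
\end{equation}
where $A_{\bar j\bar k}=\overline{A_{jk}}$ is symmetric.

Let $D$ be the exterior covariant derivative on forms with values in $f^*T^{1,0}N$, and let $e_\alpha=\partial/\partial z^\alpha$. For two such forms set $\{a,b\}=g_{\alpha\bar\beta}\,a^\alpha\wedge\overline{b^\beta}$. The connection is metric and has curvature \eqref{e:R}, that is,
\begin{equation}\label{e:D}
d\{a,b\}=\{Da,b\}+(-1)^{\deg a}\{a,Db\},\qquad
\{D^2e_\rho,e_\beta\}=R_{\rho\bar\delta\gamma\bar\beta}\,df^{\bar\delta}\wedge df^\gamma .
\end{equation}
We omit the target index when possible, writing $f_i=f^\alpha_ie_\alpha$, $f_{\bar j}=f^\alpha_{\bar j}e_\alpha$, $f_0=(Tf^\alpha)e_\alpha$, and so on. Consider the globally defined forms
\[
u=\partial_bf=f_l\,\theta^l,\qquad v=\dbb f=f_{\bar j}\,\theta^{\bar j}.
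\]
By \eqref{e:str} and the definition of covariant derivatives,
\begin{align}
Du&=f_{l|\bar k}\,\theta^{\bar k}\wedge\theta^l+f_{l|k}\,\theta^k\wedge\theta^l
+\theta\wedge\bigl(f_{l|0}\,\theta^l+A_{\bar k\bar l}f_l\,\theta^{\bar k}\bigr),\label{e:Du}\\
Dv&=f_{\bar j|i}\,\theta^i\wedge\theta^{\bar j}+f_{\bar j|\bar i}\,\theta^{\bar i}\wedge\theta^{\bar j}
+\theta\wedge\bigl(f_{\bar j|0}\,\theta^{\bar j}+A_{ij}f_{\bar j}\,\theta^i\bigr).\label{e:Dv}
\end{align}
The symmetry of $\Gamma^\alpha_{\beta\gamma}$ gives
\begin{equation}\label{e:closed}
D(u+v+f_0\theta)=D(df^\alpha\otimes e_\alpha)=0.
\end{equation}
The coefficient of $\theta^i\wedge\theta^{\bar j}$ in this equation is
\begin{equation}\label{e:sym}
f_{i|\bar j}=f_{\bar j|i}+\I\,\delta_{ij}f_0 .
\end{equation}
Thus $f_{\bar j|i}$ and $f_{i|\bar j}$ have the same trace-free part $B=(B_{i\bar j}f)$. Their traces are $\tau$ and $\sigma$, so
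\begin{equation}\label{e:B}
\{f_{\bar j|i},f_{i|\bar j}\}=|B|^2+\frac1m\{\tau,\sigma\}.
\end{equation}

\section{Proof of Theorem \ref{thm:main}}

Let $\eta$ be a form of degree $2p-1$, where $1\le p\le m$. Stokes' theorem for $\theta\wedge\eta\wedge(d\theta)^{m-p}$ says that
\begin{equation}\label{e:stokes}
\int_M\theta\wedge d\eta\wedge(d\theta)^{m-p}=\int_M\eta\wedge(d\theta)^{m-p+1}.
\end{equation}
Say that a monomial has type $(p,q)$ if it consists of $p$ factors $\theta^i$ and $q$ factors $\theta^{\bar j}$. Since $d\theta$ has type $(1,1)$, only the $(p,p)$-part of $d\eta$ contributes on the left. On the right, the only terms of $\eta$ that contribute are products of $\theta$ with a form of type $(p-1,p-1)$. Expanding the powers of $d\theta$ gives
\begin{align}
\theta\wedge\theta^i\wedge\theta^{\bar l}\wedge(d\theta)^{m-1}
&=-\frac{\I}{m}\,\delta_{il}\,\Omega,\label{e:w1}\\
\theta\wedge\theta^i\wedge\theta^{\bar j}\wedge\theta^k\wedge\theta^{\bar l}\wedge(d\theta)^{m-2}
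&=\frac{\delta_{il}\delta_{jk}-\delta_{ij}\delta_{kl}}{m(m-1)}\,\Omega\qquad(m\ge2).\label{e:w2}
\end{align}

\begin{proof}[Proof of \eqref{e:second}]
Take $p=1$ and $\eta=\{\tau,u\}$. This form has no term containing $\theta$, so the right side of \eqref{e:stokes} is zero. By \eqref{e:D} and \eqref{e:Du}, the $(1,1)$-part of $d\eta$ is
$\bigl(\{\tau_{|i},f_l\}+\{\tau,f_{l|\bar i}\}\bigr)\theta^i\wedge\theta^{\bar l}$.
Hence $-\int_M\{\tau_{|i},f_i\}=\int_M\{\tau,\sigma\}$. Since $P_if=\tau_{|i}+m\I A_{ij}f_{\bar j}$ by definition, we get
\begin{equation}\label{e:second2}
-\int_M\langle Pf,\dbb\bar f\rangle=\int_M\{\tau,\sigma\}-m\I\int_MA_{ij}\{f_{\bar j},f_i\},
\end{equation}
which is \eqref{e:second}.
\end{proof}

\begin{proof}[Proof of \eqref{e:first}]
If $m=1$, then $B=0$ and $Q=0$, and both sides vanish. For $m\ge2$, take $p=2$ and
\[
\eta=\{Dv,u\},\qquad\text{so that}\qquad d\eta=\{Dv,Du\}+\{D^2v,u\}.
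\]
By \eqref{e:D}--\eqref{e:Dv}, the $(2,2)$-part of $d\eta$ is
\[
\Bigl(\{f_{\bar j|i},f_{l|\bar k}\}
+R_{\rho\bar\delta\gamma\bar\beta}\,f^\gamma_if^\rho_{\bar j}f^{\bar\delta}_kf^{\bar\beta}_{\bar l}\Bigr)\,
\theta^i\wedge\theta^{\bar j}\wedge\theta^k\wedge\theta^{\bar l}.
\]
Contracting the coefficient with $\delta_{il}\delta_{jk}-\delta_{ij}\delta_{kl}$ and using \eqref{e:B}, we obtain
\[
\{f_{\bar j|i},f_{i|\bar j}\}-\{\tau,\sigma\}+Q=|B|^2+Q-\frac{m-1}{m}\{\tau,\sigma\}.
\]
By \eqref{e:Dv}, the part of $\eta$ that contributes to the right side of \eqref{e:stokes} is
$A_{ij}\{f_{\bar j},f_l\}\,\theta\wedge\theta^i\wedge\theta^{\bar l}$.
In view of \eqref{e:w1} and \eqref{e:w2}, equation \eqref{e:stokes} multiplied by $m(m-1)$ therefore reads
\[
\int_M\bigl(|B|^2+Q\bigr)-\frac{m-1}{m}\int_M\{\tau,\sigma\}
=-(m-1)\I\int_MA_{ij}\{f_{\bar j},f_i\}.
\]
So $\int_M(|B|^2+Q)$ is $\frac{m-1}{m}$ times the right side of \eqref{e:second2}. This is \eqref{e:first}.
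\end{proof}

\section{Rigidity: proof of Corollary \ref{cor:rigidity}}

\begin{proof}[Proof of (a)]
As in \cite{Siu,LS}, set $\xi_{ik}^{\gamma\bar\delta}=f^\gamma_if^{\bar\delta}_k-f^\gamma_kf^{\bar\delta}_i$. These matrices have rank at most $2$ and are skew in $i,k$. Since $R_{\rho\bar\delta\gamma\bar\beta}=R_{\gamma\bar\delta\rho\bar\beta}$, we have
\begin{equation}\label{e:Q}
Q=\frac12\sum_{i,k}R_{\gamma\bar\delta\rho\bar\beta}\,\xi_{ik}^{\gamma\bar\delta}\,\overline{\xi_{ik}^{\beta\bar\rho}}\ge0 .
\end{equation}
Both assertions now follow from \eqref{e:first}.
\end{proof}

For part (b) we follow Siu in using Aronszajn's unique continuation theorem \cite{Ar}, in the following form. \emph{Let $L$ be a second-order scalar elliptic operator with smooth real coefficients on a connected open subset of Euclidean space. If a smooth vector-valued function $y$ satisfies $|Ly|\le C(|y|+|dy|)$ and vanishes on a nonempty open set, then $y\equiv0$.}

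\begin{proof}[Proof of (b)]
Since $\tau=0$ and $A_{ij}=0$, formula \eqref{e:second} gives equality in (a). Hence $B=0$, and $\xi_{ik}=0$ by \eqref{e:Q} and strong negativity. Together with \eqref{e:sym}, this says
\begin{equation}\label{e:van}
f_{\bar j|i}=0,\qquad f_{i|\bar j}=\I\,\delta_{ij}f_0,\qquad
f_i\otimes\overline{f_{\bar k}}=f_k\otimes\overline{f_{\bar i}} .
\end{equation}
Also, the terms of \eqref{e:closed} that contain $\theta$ give
\begin{equation}\label{e:0}
f_{\bar j|0}=f_{0|\bar j},\qquad f_{i|0}=f_{0|i}.
\end{equation}
Differentiate the last identity of \eqref{e:van} covariantly along $Z_{\bar j}$. By the first two identities, the result is
\[
\delta_{ij}\,f_0\otimes\overline{f_{\bar k}}=\delta_{kj}\,f_0\otimes\overline{f_{\bar i}} .
\]
Choosing $i=j\ne k$, we see that $f_0=0$ on the open set $U=\{v\ne0\}$. By \eqref{e:0}, $f_{\bar j|0}$ vanishes on $U$, and hence on $\overline U$. It vanishes outside $\overline U$ because $v$ does. Thus $f_{\bar j|i}=f_{\bar j|0}=0$ on all of $M$.

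In local frames, the vector $y=(f^\alpha_{\bar j})$ therefore solves a system $Z_iy=C_iy$, $Ty=C_0y$ with smooth matrices $C_i$ and $C_0$. The real elliptic operator $L=T^2+Z_iZ_{\bar i}+Z_{\bar i}Z_i$ differs from $T^2+2Z_{\bar i}Z_i$ by a vector field, so locally $|Ly|\le C(|y|+|dy|)$. By Aronszajn's theorem and connectedness, either $v\equiv0$, in which case $f$ is CR, or $U$ is dense.

Suppose that $U$ is dense. Then $f_0\equiv0$, that is, $df(T)=0$. Equations \eqref{e:van} and \eqref{e:0} give $f_{i|\bar j}=f_{i|0}=0$, so the same argument applies to $u$, with $Z_i$ and $Z_{\bar i}$ interchanged. Either $u\equiv0$, in which case $f$ is anti-CR, or $u$ and $v$ are both nonzero on a dense open set.

It remains to exclude the last case. At a point of that set we can choose the frame with $f_1\neq0$ and $f_{\bar1}\ne0$, since $T^{1,0}M$ is not a union of two proper subspaces. The identity $f_i\otimes\overline{f_{\bar1}}=f_1\otimes\overline{f_{\bar i}}$ then gives scalars $c_i$ with $f_i=c_if_1$ and $\overline{f_{\bar i}}=c_i\overline{f_{\bar1}}$. Consequently
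\[
df(Z_i)=f_i+\overline{f_{\bar i}}=c_i\,df(Z_1).
\]
As $df(T)=0$, the complexified image of $df$ is spanned by $df(Z_1)$ and its conjugate. So $df$ has rank at most $2$ on a dense set, and hence everywhere. This contradicts the hypothesis.
\end{proof}

We end by showing that CR-pluriharmonicity alone does not give equality in part (a).

\begin{example}\label{ex}
Let $m\ge2$, and let $\mathbb B\subset\CC^{m+1}$ be the unit ball with the Bergman metric, whose curvature is strongly negative \cite{Siu}. Its real points form a real hyperbolic space. Take a closed hyperbolic manifold $X=\Lambda\backslash(\mathbb B\cap\mathbb R^{m+1})$ and put $N=\Lambda\backslash\mathbb B$. The squared distance $r$ to the totally real submanifold $X\subset N$ is strictly plurisubharmonic near $X$. For small $\varepsilon>0$, the hypersurface $M=\{r=\varepsilon\}$ is therefore closed and strictly pseudoconvex, with contact form $\theta=\I\,\bar\partial r|_M$. Let $f\colon M\to X\subset N$ be the nearest-point projection.

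After lifting to $\mathbb B$ and applying an automorphism that preserves the real points, any given point of $M$ becomes $q=(\I s,0,\dots,0)$ with $s>0$, and $f(q)=0$. The group $O(m)$ acts on the last $m$ coordinates, fixes $q$, preserves $\theta$ and commutes with $f$. It acts irreducibly on $T^{1,0}_qM=\CC^m$, and $B$ at $q$ is an equivariant sesquilinear form on this space with values in $T^{1,0}_0\mathbb B=\CC\oplus\CC^m$. The second component of $B$ vanishes because $-\mathrm{Id}\in O(m)$. The first is a multiple of the Levi form by Schur's lemma, and it is trace-free, so it vanishes too. Thus $f$ is CR-pluriharmonic.

On the other hand, the components $f^\alpha$ are real and $f$ is a submersion onto $X$, so $\partial_bf(q)\ne0$. By irreducibility, $\partial_bf(q)$ is injective. Hence the matrix $\xi_{12}^{\gamma\bar\delta}=f^\gamma_1f^\delta_2-f^\gamma_2f^\delta_1$ is nonzero. By \eqref{e:Q} we have $Q>0$ everywhere, and \eqref{e:first} gives $\int_M\langle Pf,\dbb\bar f\rangle<0$.
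\end{example}

\begin{thebibliography}{99}

\bibitem{Ar} N. Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. (9) \textbf{36} (1957), 235--249.

\bibitem{Case} J. S. Case, \emph{The bigraded Rumin complex via differential forms}, arXiv:2108.13911.

\bibitem{CDRY} T. Chong, Y. Dong, Y. Ren and G. Yang, \emph{On harmonic and pseudoharmonic maps from pseudo-Hermitian manifolds}, Nagoya Math. J. \textbf{234} (2019), 170--210; arXiv:1505.02170.

\bibitem{DLZ} Y. Dong, H. Liu and B. Zhao, \emph{On $\bar\partial_b$-harmonic maps from pseudo-Hermitian manifolds to K\"ahler manifolds}, arXiv:2504.01439.

\bibitem{GL} C. R. Graham and J. M. Lee, \emph{Smooth solutions of degenerate Laplacians on strictly pseudoconvex domains}, Duke Math. J. \textbf{57} (1988), 697--720.

\bibitem{HL} X. Huang and H. Liu, \emph{Schwarz lemmas and rigidity of $\bar\partial_b$-harmonic maps}, arXiv:2610.05181.

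\bibitem{Lee} J. M. Lee, \emph{Pseudo-Einstein structures on CR manifolds}, Amer. J. Math. \textbf{110} (1988), 157--178.

\bibitem{LS} S.-Y. Li and D. N. Son, \emph{CR-analogue of the Siu-$\partial\bar\partial$-formula and applications to the rigidity problem for pseudo-Hermitian harmonic maps}, Proc. Amer. Math. Soc. \textbf{147} (2019), 5141--5151. Statements are cited from arXiv:1709.09395.

\bibitem{Pet} R. Petit, \emph{Harmonic maps and strictly pseudoconvex CR manifolds}, Comm. Anal. Geom. \textbf{10} (2002), 575--610.

\bibitem{Pet2} R. Petit, \emph{Mok--Siu--Yeung type formulas on contact locally sub-symmetric spaces}, arXiv:0706.3837.

\bibitem{Siu} Y.-T. Siu, \emph{The complex-analyticity of harmonic maps and the strong rigidity of compact K\"ahler manifolds}, Ann. of Math. (2) \textbf{112} (1980), 73--111.

\bibitem{Tak} Y. Takeuchi, \emph{Nonnegativity of the CR Paneitz operator for embeddable CR manifolds}, Duke Math. J. \textbf{169} (2020), 3417--3438; arXiv:1908.07672.

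\bibitem{We} S. M. Webster, \emph{Pseudo-Hermitian structures on a real hypersurface}, J. Differential Geom. \textbf{13} (1978), 25--41.

\end{thebibliography}

\end{document}
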